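\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Hbb{\mathbb H}
\def\eps{\varepsilon}

\title{Odd denominators, dense orbits, and $2$-filling rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Rasmussen used renormalization to show that, for a family of irrational rotations, the skew product counting visits to the two halves of the circle has a dense orbit starting over $1/2$. We prove this in less than a page, by pairing off the terms of a single Birkhoff sum. The proof needs only a parity condition on the denominators of the convergents, which holds for their family and for almost every rotation. We also give a direct proof of their principal application: an infinite type surface has an infinite clique of $2$-filling rays at each isolated puncture.
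\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of a theorem of Chen--Rasmussen \cite{CR} on dense orbits of skew products, and a short construction of the rays on infinite type surfaces that they obtain from it.

Let $S^1=\R/\Z$ and fix an irrational number $\alpha=[0;a_1,a_2,\ldots]$. Let $f:S^1\to\Z$ take the value $1$ on $[0,1/2)$ and $-1$ on $[1/2,1)$. The skew product in question is
\[
T:S^1\times\Z\to S^1\times\Z,\qquad T(x,s)=(x+\alpha,\,s+f(x)).
\]
Its iterates are $T^n(x,s)=(x+n\alpha,\,s+S_n(x))$, where $S_n(x)=\sum_{j=0}^{n-1}f(x+j\alpha)$. Write $p_n/q_n$ for the convergents of $\alpha$, so that $q_0=1$, $q_1=a_1$, and $q_n=a_nq_{n-1}+q_{n-2}$. We show:

\begin{theorem}\label{thm:dense}
Suppose that $q_n$ is odd for infinitely many even $n$ and for infinitely many odd $n$. Then $\{T^n(1/2,s)\}_{n\ge0}$ is dense in $S^1\times\Z$ for every $s\in\Z$.
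\end{theorem}

This contains the main theorem of \cite{CR} and its corollary, which assume in addition to the parity conditions below that $a_1\ge5$ and that $a_n\ge6$ for $n>1$.

\begin{corollary}[cf.\ {\cite[Theorem 1.1 and Corollary 1.2]{CR}}]\label{cor:CR}
Let $a_1$ be odd and let $a_n$ be even for all $n>1$. Then every point $(1/2,s)$ has a dense forward orbit under $T$. Consequently, for all $k,m\in\Z$, the set $\{1/2+(n+k)\alpha: n\ge0,\ S_n(1/2)=m\}$ is dense in $S^1$.
\end{corollary}

The proof in \cite{CR}, which is the only earlier one we know, follows first return maps to a nested sequence of intervals and estimates the extreme Birkhoff sums through two families of substitutions. Ours shows that one point of the orbit returns arbitrarily close to the points directly above and below it. This forces the orbit closure to be invariant under vertical translation.

Both steps have precedents. The value of the sum that we need (Proposition \ref{prop:sum}), and the use of a reflection to find it, are due to Fokkink--Fokkink--van de Lune \cite{FFL}; see \cite[Section 2]{Fokkink}. We include a full proof. The passage from returns to translation invariance is a version, for one orbit, of the method of essential values used for the ergodicity of $T$ in \cite{CK,Schmidt}. Ergodicity itself gives no information about a prescribed orbit. For $\alpha$ of bounded type, the much finer question of which orbits are generic for an invariant measure is studied by Dolgopyat--Sarig \cite{DS}.

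Some hypothesis on $\alpha$ is necessary, since Boshernitzan--Ralston \cite{BR} found rotations for which $S_n(1/2)$ is never positive. In fact, by a criterion of Ying--Zheng \cite{YZ} (see also \cite[Section 1.1]{Fokkink}), these sums are bounded on one side whenever the hypothesis of Theorem \ref{thm:dense} fails. So the theorem is sharp. We make no use of this criterion.

We now turn to surfaces. Bavard--Walker \cite{BW1,BW2} described the boundary of the loop graph of a surface in terms of high-filling rays. A $2$-filling ray crosses every loop but does not represent a boundary point; the definitions are recalled in Section \ref{sec:background}. Chen--Rasmussen built finite cliques of such rays in \cite{2Fill}. In \cite{CR} they obtained infinite cliques by combining their dense orbits with an infinite train track and a lamination that it carries. Corollary \ref{cor:CR} supplies the dynamical input to that argument. However, the conclusion can also be reached without rotations or train tracks.

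\begin{theorem}[{\cite[Theorem 1.4]{CR}}]\label{thm:clique}
If $p$ is an isolated puncture of an orientable surface $S$ of infinite type, then there are infinitely many pairwise disjoint $2$-filling rays based at $p$.
\end{theorem}

Our construction follows the plan of \cite[Sections 4 and 5]{2Fill}: approach a non-filling ray from both sides by disjoint loops, and take limits of products of these loops. The final configuration of rays is the one found in \cite{CR}. What we add is a recursion by braid moves which handles infinitely many rays at once and makes them disjoint automatically. For infinite cliques of high-filling rays, see Bavard \cite{Bavard}. We do not revisit the other application in \cite{CR}, which concerns laminations with non-dense leaves.

Section \ref{sec:proof} contains the entire proof of Theorem \ref{thm:dense} and Corollary \ref{cor:CR}. Sections \ref{sec:background} and \ref{sec:rays} are independent of it and prove Theorem \ref{thm:clique}.

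\section{Proof of Theorem \ref{thm:dense}}\label{sec:proof}

Put $\eps_n=q_n\alpha-p_n$, and let $\|x\|$ be the distance from $x$ to the nearest integer. We use the following standard facts about convergents \cite{Khinchin}: $\eps_n\to0$, and for $n\ge1$,
\begin{equation}\label{eqn:convergents}
0<(-1)^n\eps_n<1/2
\qquad\text{and}\qquad
\|k\alpha\|>|\eps_n|\ \text{ whenever }0<|k|<q_n.
\end{equation}
The theorem rests on one computation.

\begin{proposition}[\cite{FFL}]\label{prop:sum}
If $n\ge1$ and $q_n$ is odd, then $\sum_{j=1}^{q_n}f(j\alpha)=(-1)^n$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:dense} assuming Proposition \ref{prop:sum}]
Let $z=T(1/2,s)=(1/2+\alpha,\,s-1)$, and let $C$ be the closure of the forward orbit of $z$. The homeomorphism $\sigma(x,m)=(x,m+1)$ commutes with $T$. Since $f(x+1/2)=-f(x)$, the proposition gives
\[
T^{q_n}z=z+\bigl(\eps_n,\,(-1)^{n+1}\bigr)\qquad\text{whenever $n\ge1$ and $q_n$ is odd.}
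\]
There are infinitely many such $n$ of each parity, so both $\sigma z$ and $\sigma^{-1}z$ lie in $C$.

The points $1/2+j\alpha$ with $j\ge1$ avoid the discontinuities $0$ and $1/2$ of $f$. Hence $T^k$ is continuous at $\sigma^{\pm1}z$ for each $k\ge0$, and therefore $\sigma^{\pm1}T^kz=T^k\sigma^{\pm1}z\in C$. Taking closures gives $\sigma^{\pm1}C\subset C$. Thus $C$ contains $\{1/2+j\alpha:j\ge1\}\times\Z$, which is dense.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CR}]
Both $q_0$ and $q_1$ are odd, and $q_n\equiv q_{n-2}\pmod 2$ for $n\ge2$. So every $q_n$ is odd and Theorem \ref{thm:dense} applies. For the last assertion, intersect the orbit of $(1/2,0)$ with $S^1\times\{m\}$ and rotate by $k\alpha$.
\end{proof}

It remains to evaluate the sum.

\begin{proof}[Proof of Proposition \ref{prop:sum}]
Write $q=q_n$ and $\eps=\eps_n$. The last term is $f(q\alpha)=f(\eps)=(-1)^n$. As $q$ is odd, the other indices fall into pairs $\{j,q-j\}$. Since $f(-j\alpha)=-f(j\alpha)$, a pair contributes $0$ unless $f$ takes different values at $-j\alpha$ and at $(q-j)\alpha=-j\alpha+\eps$. In that case the short arc between these points contains some $c\in\{0,1/2\}$, so that in $S^1$ we have
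\[
-j\alpha=c-\lambda\eps,\qquad (q-j)\alpha=c+(1-\lambda)\eps
\]
for some $\lambda\in[0,1]$. Adding these and using $2c=0$ gives $\|(q-2j)\alpha\|\le|\eps|$. But $0<|q-2j|<q$, contradicting \eqref{eqn:convergents}.
\end{proof}

\begin{example}
Suppose that $a_{n+1}$ and $a_{n+2}$ are odd. Then $(q_{n-1},q_n)$, $(q_n,q_{n+1})$, and $(q_{n+1},q_{n+2})$ run through the three nonzero vectors modulo $2$, so one of them consists of two odd numbers. Hence Theorem \ref{thm:dense} applies as soon as there are infinitely many such $n$. This includes $\alpha=(\sqrt5-1)/2$ and, by ergodicity of the Gauss map, almost every $\alpha$.
\end{example}

\section{Background on rays and loops}\label{sec:background}

Let $(S,p)$ be as in Theorem \ref{thm:clique}, and give $S$ a complete hyperbolic metric of the first kind. A \emph{ray} is a simple complete geodesic starting at $p$. It is a \emph{loop} if it also ends at $p$, and it is \emph{filling} if it crosses every loop. The rays form a graph in which adjacency means disjointness. A filling ray is \emph{$2$-filling} if it lies in the component of this graph containing the loops, and \emph{high-filling} otherwise. These notions do not depend on the metric \cite{BW2}. In \cite{2Fill}, filling rays must also cross all proper rays. The ones we construct do so.

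Choose an infinite, locally finite family of disjoint closed subsurfaces of $S$ away from $p$, each with a single boundary circle and with either positive genus or at least two ends. We call them \emph{islands}; they play the role of the black disks of \cite{CR}. They exist by the classification of surfaces \cite{Richards}. Indeed, in infinite genus we may take one-holed tori. In finite genus, $S$ is a closed surface minus an infinite, compact, totally disconnected set $E$. We then take disjoint disks which converge to an accumulation point of $E$, have boundaries missing $E$, and contain at least two points of $E$ each.

Let $Y$ be the complement of the interiors of the islands. Extend $\partial Y$ to a pants decomposition of $S$, and use a metric in which all cuffs are geodesics of length $1$. This metric is complete and of the first kind. Write $S=\Hbb^2/\Gamma$ in the upper half-plane model, where $\infty$ lies over $p$ and has stabilizer generated by $z\mapsto z+1$. For $x\in\R$, let $\rho(x)$ be the projection of the vertical geodesic from $\infty$ to $x$. We call $x\in\R/\Z$ its \emph{direction}, and we measure time along it from a fixed horocycle. Transverse crossings, including self-crossings, persist under small changes of direction.

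Let $\widetilde Y$ be the component of the preimage of $Y$ adjacent to $\infty$. Its complementary regions are Euclidean half-disks. We always take these to be closed, including their diameters in $\R$. They are pairwise disjoint, since distinct lifts of components of $\partial Y$ are disjoint and share no endpoint.

A \emph{spoke} is a simple geodesic in $Y$ running from $p$ to $\partial Y$ and meeting $\partial Y$ orthogonally. A lift of a spoke starting at $\infty$ ends at the top of one of the half-disks. The image in $\R/\Z$ of the diameter of this half-disk is the \emph{shadow} of the spoke. As usual, disjoint arcs in $Y$ from $p$ to distinct islands straighten to disjoint spokes with the same cyclic order at $p$.

\section{Rays}\label{sec:rays}

We begin by finding the ray that will be disjoint from our clique.

\begin{lemma}\label{lemma:spokes}
There are $\theta\in\R$ and disjoint spokes $b_k$, $k\in\Z$, ending on distinct islands, such that:
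\begin{enumerate}
\item the $b_k$ have half-disks $H_k$ lying over $(\theta,\theta+1)$, ordered from left to right by $k$, which converge to $\theta$ as $k\to-\infty$ and to $\theta+1$ as $k\to+\infty$;
\item the geodesic $\rho(\theta)$ is not proper.
\end{enumerate}
\end{lemma}

\begin{proof}
Set aside two islands $D,D'$ and a compact arc $K\subset Y$ joining them. Let $b_0$ be a spoke to a third island. Once $b_{\pm n}$ are chosen, let $J_n\subset\R/\Z$ be the open arc running in the positive direction from the shadow of $b_n$ to that of $b_{-n}$. For $n\ge1$ we will arrange that $\overline{J_n}\subset J_{n-1}$, that $|J_n|<1/n$, and that every geodesic with direction in $J_n$ is at distance less than $1$ from $K$ at some time after $n$. The common point $\theta$ of the arcs $J_n$ then proves the lemma.

Cutting $Y$ along finitely many disjoint spokes to distinct islands leaves it connected. So we can add three more disjoint spokes $c,c',c''$, with directions in this order in $J_{n-1}$, where $c'$ ends on $D$ and $c,c''$ end on two new islands other than $D'$. Truncate them at a short horocyclic segment which joins them over $J_{n-1}$. Let $\gamma$ be the boundary of a regular neighborhood of the resulting tree together with the three islands. The curve $\gamma$ misses the earlier spokes and crosses each new one once. It separates $D$ from $D'$, so its geodesic representative meets $K$.

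The lifts of $c$ and $c''$ over a given lift of $J_{n-1}$ cross one and the same lift of $\gamma$, and no other. Therefore the $N$-th power of the Dehn twist about $\gamma$ moves their half-disks by $h^N$, where $h$ generates the stabilizer of that lift. As $N\to\infty$, both half-disks shrink to the attracting fixed point $\eta$ of $h$. The geodesic $\rho(\eta)$ spirals onto the geodesic representative of $\gamma$. So it is at distance less than $1$ from $K$ at some time after $n$, and the same holds for all nearby directions. The twist fixes the earlier spokes and a neighborhood of $p$. Thus for large $N$ we may take $b_n$ and $b_{-n}$ to be the straightened images of $c$ and $c''$.
\end{proof}

Let $U$ be the projection of $(\theta,\theta+1)\times(t,\infty)$ for a large $t$. This is a simply connected sector at $p$, and we use it as a base point. An oriented arc from $p$ to $p$ with both ends in $U$ then determines an element $g\in\Gamma$. If $g\infty\ne\infty$, the arc straightens to $\rho(g\infty)$.

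Call a sequence $(y_1,\ldots,y_m)$ in $\Gamma$ a \emph{bouquet} if it is represented by disjoint simple arcs whose ends appear in $U$ from left to right in the order: start of $y_1$, end of $y_1$, start of $y_2$, end of $y_2$, and so on. An infinite sequence is a bouquet if all of its finite subsequences are. A bouquet remains one if we delete a term, or if we apply to two adjacent terms one of the classical Hurwitz moves
\begin{equation}\label{eqn:hurwitz}
(a,b)\mapsto(aba^{-1},\,a),\qquad (a,b)\mapsto(b,\,b^{-1}ab).
\end{equation}
Each move slides both ends of one arc along the other, and leaves the remaining arcs alone.

Define $g_k\in\Gamma$ by going out along $b_k$, around a simple based loop in its island which is not homotopic into the boundary, and back alongside $b_k$. With suitable orientations, $(g_k)_{k\in\Z}$ is a bouquet. The element $g_k$ preserves the lift of the island adjacent to the semicircle bounding $H_k$, and moves this semicircle to another boundary line of that lift. Hence we have the ping-pong property
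\begin{equation}\label{eqn:pingpong}
g_k^{\pm1}\bigl(\overline{\Hbb^2}\setminus H_k\bigr)\subset H_k.
\end{equation}

A word in the letters $g_k^{\pm1}$ is \emph{admissible} if adjacent letters have different indices. For a finite admissible word $w=w'g_k^{\pm1}$, put $H(w)=w'H_k$. Since the $H_k$ are disjoint and miss $\infty$, property \eqref{eqn:pingpong} gives
\begin{equation}\label{eqn:nested}
w\infty\in H(w)\subset H(v)\qquad\text{for every nonempty prefix $v$ of $w$.}
\end{equation}
For an infinite admissible word $w$, the half-disks of its prefixes are strictly nested and are bounded by lifts of $\partial Y$. These lifts form a locally finite family, so the half-disks shrink to a point $\xi(w)\in\R$. The lifts share no endpoints, so the vertical line over $\xi(w)$ crosses all of them. Note also that $\xi(vw)=v\,\xi(w)$ when $vw$ is admissible.

We now produce the words that describe our rays. Rename the sequence $(g_k)_{k\in\Z}$, keeping its order, as
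\[
\ldots,\ z_{-2},\ x_{-2},\ z_{-1},\ x_{-1},\ x_0,\ x_1,\ z_1,\ x_2,\ z_2,\ \ldots
\]

\begin{lemma}\label{lemma:words}
There are infinite admissible words $w_j$, $j\in\Z$, with $w_j$ beginning with $x_j$, such that for every $N$:
\begin{enumerate}
\item for all $j<k$, there is a bouquet $(y,y')$ of admissible words which share their first $N$ letters with $w_j$ and $w_k$, respectively;
\item for all $i$ and $j$, the word $w_i$ contains $u^{-1}u'$ or its inverse as a subword, where $u$ and $u'$ are prefixes of $w_j$ and $w_{j+1}$, respectively, of length at least $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose integers $i_1,i_2,\ldots$ with $|i_n|\le n$, so that every integer occurs infinitely often. Start with $y_j=x_j$ for all $j$. At step $n$, put $i=i_n$ and change $y_i$ twice in succession:
\[
y_i\leftarrow(y_i\cdots y_n)\,z_n\,(y_i\cdots y_n)^{-1},
\qquad\text{then}\qquad
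y_i\leftarrow(y_{-n}\cdots y_i)^{-1}\,z_{-n}\,(y_{-n}\cdots y_i).
\]
We claim that just before step $n$ the sequence
\[
\ldots,\ z_{-n-1},\ y_{-n-1},\ z_{-n},\ y_{-n},\ y_{-n+1},\ \ldots,\ y_{n-1},\ y_n,\ z_n,\ y_{n+1},\ z_{n+1},\ \ldots
\]
is a bouquet. This holds for $n=1$. The first change moves $z_n$ to the left past $y_n,\ldots,y_i$ by \eqref{eqn:hurwitz} and deletes the old $y_i$. The second moves $z_{-n}$ to the right past $y_{-n},\ldots,y_i$ and again deletes the old $y_i$. The claim follows by induction.

Also by induction, each $y_j$ is an admissible word whose first and last letters are $x_j^{\pm1}$. In particular, no cancellation occurs in the formulas above. Each $y_j$ has the form $u_j\,e_j\,u_j^{-1}$ with $e_j$ a single letter and $u_j$ initially empty. When $y_i$ changes, the new $u_i$ begins with the old $y_i^{\pm1}$, so it properly extends the old $u_i$. Hence the successive values of $u_j$ are prefixes of an infinite admissible word $w_j$, which begins with $x_j$. The pairs $(y_j,y_k)$ at late steps give (1).

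For (2), take a large $n$ with $i_n=i$. If $j\ge i$, the first change at step $n$ puts $y_jy_{j+1}$ into $u_i$, and this word contains $u_j^{-1}u_{j+1}$. If $j<i$, the second change puts $y_{j+1}^{-1}y_j^{-1}$ into $u_i$, and this word contains $u_{j+1}^{-1}u_j$.
\end{proof}

Finally, we read off the clique.

\begin{proof}[Proof of Theorem \ref{thm:clique}]
Put $\xi_j=\xi(w_j)$, $R_j=\rho(\xi_j)$, and $\tau=\rho(\theta)$. Since $\xi_j\in H(x_j)$, we have
\[
\theta<\cdots<\xi_{-1}<\xi_0<\xi_1<\cdots<\theta+1,
\]
with limits $\theta$ and $\theta+1$ at the two ends.

By Lemma \ref{lemma:words}(1) and \eqref{eqn:nested}, each pair $R_j,R_k$ is a limit of pairs of disjoint loops. So the $R_j$ are simple and do not cross one another. Their limit $\tau$ is then simple and crosses none of them. As $\tau$ is also the limit of the loops $\rho(g_k\infty)$, it does not cross the loop $\ell=\rho(g_0\infty)$.

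The ray $\tau$ is not proper by Lemma \ref{lemma:spokes}. By Lemma \ref{lemma:words}(2) with $j=0$, the letters $x_0^{\pm1}$ occur infinitely often in $w_i$. Hence $R_i$ crosses the boundary of one island infinitely many times, and it is not proper either. In particular none of these rays is a loop. Having distinct directions, they are distinct, and so they are pairwise disjoint.

Fix $i$ and $j$. By Lemma \ref{lemma:words}(2) we may write $w_i=v\,u^{-1}u'w'$, where $u$ and $u'$ are arbitrarily long prefixes of $w_j$ and $w_{j+1}$, in some order. The element $uv^{-1}$ takes the vertical line over $\xi_i$ to a lift of $R_i$ with endpoints
\[
uv^{-1}\infty\in H(u)\qquad\text{and}\qquad \xi(u'w')\in H(u').
\]
Thus lifts of $R_i$ converge to the geodesic joining $\xi_j$ to $\xi_{j+1}$. It follows that $R_i$ crosses $\rho(x)$ for every $x\in(\xi_j,\xi_{j+1})$.

Since $j$ was arbitrary, $R_i$ crosses every ray other than $\tau$ and the $R_j$. In particular it crosses every loop and every proper ray. On the other hand, $R_i$ is disjoint from $\tau$, which is disjoint from the loop $\ell$. So each $R_i$ is $2$-filling, and $\{R_i\}_{i\in\Z}$ is the required clique.
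\end{proof}

\begin{thebibliography}{99}

\bibitem{Bavard} J.~Bavard, \emph{An infinite clique of high-filling rays in the plane minus a Cantor set}, arXiv:2106.01962.

\bibitem{BW1} J.~Bavard and A.~Walker, \emph{The Gromov boundary of the ray graph}, Trans. Amer. Math. Soc. \textbf{370} (2018); arXiv:1608.04475.

\bibitem{BW2} J.~Bavard and A.~Walker, \emph{Two simultaneous actions of big mapping class groups}, Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:1806.10272.

\bibitem{BR} M.~Boshernitzan and D.~Ralston, \emph{Continued fractions and heavy sequences}, Proc. Amer. Math. Soc. \textbf{137} (2009), 3177--3185.

\bibitem{2Fill} L.~Chen and A.~J. Rasmussen, \emph{Laminations and $2$-filling rays on infinite type surfaces}, arXiv:2010.06029.

\bibitem{CR} L.~Chen and A.~J. Rasmussen, \emph{Irrational rotations and $2$-filling rays}, Ergodic Theory Dynam. Systems, doi:10.1017/etds.2024.80; arXiv:2403.00097.

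\bibitem{CK} J.-P. Conze and M.~Keane, \emph{Ergodicit\'e d'un flot cylindrique}, Publ. S\'em. Math. Inform. Rennes (1976), fasc.~2, exp.~5, 1--7.

\bibitem{DS} D.~Dolgopyat and O.~Sarig, \emph{Generic points on the staircase and irregularities in uniform distribution}, arXiv:2609.33590.

\bibitem{Fokkink} R.~Fokkink, \emph{On the automaticity of zeros of deterministic random walks}, arXiv:2612.33655.

\bibitem{FFL} R.~Fokkink, W.~Fokkink, and J.~van de Lune, \emph{Fast computation of an alternating sum}, Nieuw Arch. Wisk. (4) \textbf{12} (1994), 13--18.

\bibitem{Khinchin} A.~Ya. Khinchin, \emph{Continued fractions}, University of Chicago Press, 1964.

\bibitem{Richards} I.~Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. \textbf{106} (1963), 259--269.

\bibitem{Schmidt} K.~Schmidt, \emph{A cylinder flow arising from irregularity of distribution}, Compositio Math. \textbf{36} (1978), 225--232.

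\bibitem{YZ} J.~Ying and Y.~Zheng, \emph{On the one-sided boundedness of the local discrepancy of $\{n\alpha\}$-sequences}, Acta Arith. (2022).

\end{thebibliography}

\end{document}
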